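\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\sqrt\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
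\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\BB}{\mathfrak B}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\II}{\mathrm{II}}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{The Zero Surface Tension Limit in Free-Boundary Incompressible Magnetohydrodynamics in $H^s$, $s>5/2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the three-dimensional free-boundary incompressible ideal MHD equations are locally well-posed in $H^s$ for every $s>5/2$, uniformly in the surface tension coefficient $\si\in[0,1]$, under the Rayleigh--Taylor sign condition. The fluid domain may have any topology, and for fixed $\si>0$ no sign condition is needed. As $\si\to0$ the solutions converge strongly in $H^s$ on every compact time interval on which the limit solution is regular and satisfies the sign condition. The $L^2$ error is $O(\si)$, and this rate is optimal.
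\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study an inviscid, incompressible, perfectly conducting fluid that occupies a moving domain $\Om_t$. Its velocity $v$, magnetic field $B$ and total pressure $P$ satisfy
\begin{equation}\label{MHD}
\begin{cases}
D_tv-B\cdot\nab B+\nab P=0,\quad D_tB=B\cdot\nab v,\quad \dive v=\dive B=0&\text{in }\Om_t,\\
D_t\text{ is tangent to }\bigcup_t\{t\}\times\Ga_t,\quad P=\si\ka,\quad B\cdot n=0&\text{on }\Ga_t,\\
v\cdot n=B\cdot n=0&\text{on }\Sigma .
\end{cases}
\end{equation}
Here $D_t=\p_t+v\cdot\nab$, $n$ is the outer unit normal, $\ka=\dive_\Ga n$ is the mean curvature of the free surface $\Ga_t$, and $\si\in[0,1]$ is the surface tension coefficient. The domain is bounded and connected, and $\p\Om_t=\Ga_t\cup\Sigma$. Either $\Om_t\subset\R^3$ and $\Sigma=\emptyset$, or $\Om_t\subset\T^2\times(0,\infty)$ and $\Sigma=\T^2\times\{0\}$ is a fixed bottom. The surface $\Ga_t$ is closed, embedded and disjoint from $\Sigma$. It need not be a graph, connected, or simply connected.

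Let $\HH g$ be the harmonic function equal to $g$ on $\Ga$, and let $\Delta^{-1}F$ be the solution of $\Delta u=F$ that vanishes on $\Ga$. Both are given zero Neumann data on $\Sigma$. Then
\begin{equation}\label{pressure}
P=p+\si\HH\ka,\qquad p:=\Delta^{-1}\big(\tr(\nab B)^2-\tr(\nab v)^2\big).
\end{equation}
The Rayleigh--Taylor sign condition is the positivity on $\Ga$ of $a:=-\p_np$. Note that $a$ does not involve $\si$. When $\si=0$ and this condition fails, the problem can be ill-posed \cite{HL}. Our aim is to pass to the limit $\si\to0$ with no more regularity than the $\si=0$ problem requires.

We first recall what is known. For $\si=0$, Gu and Wang \cite{GW} constructed $H^4$ solutions in a slab. Ifrim, Pineau, Tataru and Taylor reached the range $s>5/2$ in general domains, first for the Euler equations \cite{IPTT1} and then for MHD \cite{IPTT2}. In the latter work they also assume $B\cdot\nab v,\,B\cdot\nab B\in H^{s-1/2}$. Hao and Yang \cite{HY} removed this assumption for $5/2<s<4$ and domains diffeomorphic to a ball.

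For fixed $\si>0$, Luo and Zhang \cite{LZ} proved a priori estimates in $H^{3.5}$, and Gu, Luo and Zhang \cite{GLZ1} proved well-posedness in $H^{4.5}$, both in a slab. For simply connected domains, Liu and Xin \cite{LX} proved existence in $H^3$ and uniqueness in $H^{4.5}$. Luo and Yang \cite{LY} obtained $H^3$ a priori estimates in general domains and noted that well-posedness in that setting was open. For the Euler equations the $H^3$ theory is due to Shatah and Zeng \cite{SZ1,SZ2}. For irrotational flows under a graph, the range corresponding to $s>5/2$ is due to Alazard, Burq and Zuily \cite{ABZ}.

The limit $\si\to0$ was studied for water waves in \cite{AM} and for the Euler equations in \cite{SZ1}. For \eqref{MHD} it was first justified by Gu, Luo and Zhang \cite{GLZ2} in the slab. They assume data in $H^{5.5}$ with traces in $H^7$ and compatibility conditions up to order four, and they obtain convergence in $C^1$ for a short time. Liu and Xin \cite[Theorem 2.2]{LX} treated simply connected domains with $v_0,B_0\in H^{3l/2}$ and $\Ga_0\in H^{3l/2+1}$, where $l\ge3$ is an integer. They obtain weak convergence along a subsequence, again for a short time. Neither theorem gives a rate.

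\subsection{Reformulation on a fixed domain}

We use the Els\"asser variables $z^\pm=v\pm B$ and the derivatives $D^\pm=\p_t+z^\pm\cdot\nab$. Both $D^\pm$ are tangent to the moving boundary, and the evolution equations become
\begin{equation}\label{Els}
D^\mp z^\pm=-\nab P.
\end{equation}

A \emph{chart} is a smooth embedding $\Psi:\Ga_*\times[-2,2]\to\R^3$ (or $\T^2\times(0,\infty)$), where $\Ga_*$ is a closed Riemannian surface, such that the volume element is $dy\,d\tau$ and $\tau$ increases outwards. We write the free surface as $\Ga=\{\Psi(y,\eta(y))\}$, and let $\Om_*$ be the smooth domain corresponding to $\eta=0$.

\begin{nota}
We set $\|f\|_r=\|f\|_{H^r(\Om_*)}$ and $|g|_r=\|\Lambda^rg\|_{L^2(\Ga_*)}$, where $\Lambda=(1-\Delta_{\Ga_*})^{1/2}$.
\end{nota}

Fix a cutoff $0\le\chi_*\le1$ with $\chi_*=1$ near $0$, $\chi_*=0$ on $[-2,-1]$ and $|\chi_*'|\le2$. Define $\Phi=\Phi_\eta:\Om_*\to\Om$ by
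\[
\Phi(\Psi(y,\tau))=\Psi\big(y,\tau+\chi_*(\tau)e^{\tau\Lambda}\eta(y)\big),\qquad -2\le\tau\le0,
\]
and by the identity outside the collar. Choose $\delta_*>0$ so that $|\eta|_{5/2}\le\delta_*$ implies $\|e^{\tau\Lambda}\eta\|_{L^\infty}+\|\Lambda e^{\tau\Lambda}\eta\|_{L^\infty}\le\frac14$ for $\tau\le0$. We always assume $|\eta|_{5/2}\le\delta_*$. Then $\Phi$ is a diffeomorphism and $\|\Phi\|_{r+1/2}\les1+|\eta|_r$.

This is no restriction on the surface. Given an $H^s$ surface, flow a nearby smooth surface along a smooth transversal field, normalize $\tau$ and the metric, and then shift $\tau$ by a smooth approximation of the graph function. The shift makes $|\eta|_s$ as small as we please and does not change $\delta_*$.

Functions on $\Om$ and $\Ga$ are identified with their pull-backs by $\Phi$. A \emph{state} is a triple $U=(\eta,Z^+,Z^-)$, $Z^\pm=z^\pm\circ\Phi$, such that $\dive z^\pm=0$, $B\cdot n=0$ on $\Ga$, and $z^\pm\cdot n=0$ on $\Sigma$. We put
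\[
\|U\|_{r,\si}=\|Z^+\|_r+\|Z^-\|_r+|\eta|_r+\wt\,|\eta|_{r+1}.
\]
This is the norm of $\bU=(Z^+,Z^-,\eta,\wt\eta)$ in the product Sobolev space, which we call $\bH^r$.

\subsection{The main results}

\begin{thm}\label{thm limit}
Let $s>5/2$. Let $U$ be a solution of \eqref{MHD} with $\si=0$ on $[0,T_*]$, continuous in $\bH^s$, with $a>0$ on $\Ga_t$ for all $t\in[0,T_*]$. Let $U_0^\si$ be states with
\[
\|U_0^\si-U(0)\|_{s,0}+\wt\,|\eta_0^\si|_{s+1}\to0\qquad(\si\to0).
\]
Then for all small $\si>0$ the solution $U^\si$ of \eqref{MHD} with data $U_0^\si$ exists on $[0,T_*]$, and the following hold.
\begin{enumerate}
\item $\sup_{[0,T_*]}\big(\|U^\si-U\|_{s,0}+\wt\,|\eta^\si|_{s+1}\big)\to0$ as $\si\to0$.
\item $\sup_{[0,T_*]}\|U^\si-U\|_{0,0}\le C\big(\|U_0^\si-U(0)\|_{0,0}+\si\big)$.
\item If $U_0^\si=U(0)$, $\eta(0)\in H^{s+1}$, and the mean curvature of $\Ga_0$ is not locally constant, then $\sup_{[0,T_*]}\|U^\si-U\|_{0,0}\ge c\si$ for some $c>0$.
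\end{enumerate}
\end{thm}

If $\Ga_t$ does not stay in one chart, $[0,T_*]$ is split into finitely many intervals and the norms are taken in one chart on each. Theorem \ref{thm limit} follows from a well-posedness theorem that is uniform in $\si$.

\begin{thm}\label{thm wp}
Fix a chart, $s>5/2$ and $M,c_0>0$. There are $T,C>0$ with the following property. Let $\si\in[0,1]$, and let $U_0$ be a state with $\|U_0\|_{s,\si}\le M$, $|\eta_0|_{5/2}\le\delta_*/2$ and
\begin{equation}\label{RT}
\max\{\si,\ \min\nolimits_\Ga a\}\ge c_0 .
\end{equation}
Then \eqref{MHD} has a unique solution with data $U_0$ and $\bU\in C([0,T];\bH^s)$, and $\sup_{[0,T]}\|U\|_{s,\si}\le C$. The map $(\si,\bU_0)\mapsto\bU\in C([0,T];\bH^s)$ is continuous on the set of such data. Two such solutions with coefficients $\si'\le\si$ satisfy
\begin{equation}\label{Lip}
\sup_{[0,T]}\|U-U'\|_{0,\si'}\le C\big(\|U_0-U_0'\|_{0,\si'}+\si-\si'\big).
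\end{equation}
\end{thm}

\begin{rmk}
Theorem \ref{thm limit} applies to $\si$-independent data $v_0,B_0\in H^s$, $\Ga_0\in H^{s+1}$, with no compatibility conditions beyond the constraints. If $\Ga_0$ is only $H^s$, admissible families $U_0^\si$ are given by Lemma \ref{lem reg}. When $s>7/2$, the equations and \eqref{pressure} turn part 1 into the space-time $C^1$ convergence of $(v,B,P)$ stated in \cite[Theorem 1.1]{GLZ2}.
\end{rmk}

\begin{rmk}
The Euler equations on $\R^3$ are ill-posed in $H^{5/2}$ \cite{BL}, so $s>5/2$ is the natural full range. We do not prove ill-posedness of \eqref{MHD} at $s=5/2$. For $\si$-independent data, interpolation gives the rate $\si^{1-r/s}$ in $H^r$, and we do not claim that this is optimal for $r>0$.
\end{rmk}

\subsection{New difficulties and comparison with earlier work}

\subsubsection{The problem at fixed surface tension}
Taking $c_0=\si$ in \eqref{RT} gives well-posedness for every $\si>0$ and $s>5/2$, in any of our domains and with no sign condition. The case $s=3$ answers the question in \cite{LY}. To our knowledge the range $s<3$ is new even for the Euler equations with vorticity. At $\si=0$ we recover the well-posedness part of \cite{HY}, without its restrictions on $s$ and on the topology.

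\subsubsection{Unbounded curvature and acceleration}
For $s<3$ the norm $\|U\|_{s,\si}$ does not bound the curvature uniformly in $\si$. It also bounds neither $\nab P$ nor $D_ta$ in $L^\infty$. We therefore keep only $a$, and not $-\p_nP$, as a weight in the energy. Every error term then has to be estimated using the two bounds $\eta\in H^s$ and $\wt\eta\in H^{s+1}$ together.

\subsubsection{Ideas taken from earlier work}
The evolution equation for $\ka$, the operator $-\Delta_\Ga\NN$ (with $\NN=\p_n\HH$), and the comparison of $\NN^2$ with $-\Delta_\Ga$ come from Shatah and Zeng \cite{SZ1,SZ2}. They were carried over to MHD in \cite{LX}. From \cite{IPTT1,IPTT2} we take the use of $D^\pm$, the relation between $\NN a$ and $a\ka$, the comparison of two solutions on the intersection of their domains, and the frequency envelope construction of rough solutions; see also \cite{ABITZ}. Our treatment of the area term in Section \ref{sect diff} is in the spirit of the relative energy method of \cite{FH}. An $H^{-1/2}$ estimate for restoring the tangency of $B$ also appears in \cite{HY}. The new points are the estimates of Sections \ref{sect energy} and \ref{sect diff}, which are uniform in $\si$ and controlled by an $H^{5/2+}$ norm, and the construction of smooth capillary solutions in arbitrary topology.

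\section{Strategy of the proof and auxiliary results}

\subsection{Overview}

Fix $s_0$ with $5/2<s_0<\min\{s,3\}$. The proof rests on two estimates whose constants depend only on $\|U\|_{s_0,\si}$ and $c_0$. Proposition \ref{prop energy} bounds a high norm $\|U\|_{k,\si}$ \emph{linearly} in terms of its initial value. Proposition \ref{prop diff} bounds the difference of two solutions in $L^2$. In Section \ref{sect limit} we apply both to the solutions issuing from dyadic regularizations of the data, and sum in $H^s$. The regularizations are built in Appendix \ref{app reg} and the smooth solutions in Appendix \ref{app smooth}.

To keep the first estimate linear we use a bookkeeping device. If the high norm equals $\la^{k-s_0}$, then by interpolation the state obeys the Sobolev bounds of an $H^{s_0}$ function with frequencies at most $\la$. We record for each quantity only the number of derivatives it costs on this scale.

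\subsection{Auxiliary results}

In Sections 2--5, $k$ is either $s_0$ or a multiple of $3$ with $k\ge6$. We write $\varrho=k-s_0$ and consider states with
\begin{equation}\label{standing}
\|U\|_{s_0,\si}\le M,\qquad\|U\|_{k,\si}\le M\la^{\varrho},\qquad\la\ge1 .
\end{equation}
Implicit constants depend on the chart and on $s_0,k,M,c_0$, but never on $\si$ or $\la$. We put $R=\la^{\varrho-1/2}$. Statements involving $R$ assume $k\ge6$.

\subsubsection{Geometric identities}

Let $\delta_i=\p_i-n_i\p_n$ be the components of $\nab_\Ga$, and let $\II=\nab_\Ga n$. Let $D=\p_t+z\cdot\nab$ stand for any of $D^+,D^-,D_t$. We use the standard identities (see \cite{SZ1})
\begin{gather}
\Delta u=\p_n^2u+\ka\p_nu+\Delta_\Ga u,\qquad D(dS)=\dive_\Ga z\,dS,\label{G1}\\
Dn_i=-n_j\delta_iz_j,\qquad[D,\delta_i]=(n_in_l\delta_jz_l-\delta_iz_j)\delta_j,\qquad D\ka=\cL z,\label{G2}\\
\cL w:=-n\cdot\Delta_\Ga w-2\II:\nab_\Ga w=-\Delta_\Ga(w\cdot n)-|\II|^2w\cdot n+w\cdot\nab_\Ga\ka .\label{G3}
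\end{gather}
Fix a smooth $\chi$ equal to $1$ on the collar and to $0$ near $\Sigma$, with $\chi\equiv1$ if $\Sigma=\emptyset$. Computing the Laplacians of $\HH f\,\HH g$, $\chi u$ and $(\p_t+\chi z\cdot\nab)\HH g$ gives
\begin{align}
\NN(fg)&=f\NN g+g\NN f-2\p_n\Delta^{-1}(\nab\HH f\cdot\nab\HH g),\label{N1}\\
\NN(u|_\Ga)&=\p_nu-\p_n\Delta^{-1}\Delta(\chi u),\label{N2}\\
[D,\NN]g&=(Dn-\p_nz)\cdot\nab\HH g+\p_n\Delta^{-1}\big(2\nab(\chi z):\nab^2\HH g+\Delta(\chi z)\cdot\nab\HH g\big).\label{N3}
\end{align}

\subsubsection{Sobolev inequalities}

\begin{nota}
For $j\le k$ we write $f\in\cI_j$, and for $j\le k-\frac12$ we write $g\in\cS_j$, if respectively
\[
\|f\|_r\les\la^{(r+j-s_0)_+}\quad(0\le r\le k-j),\qquad|g|_r\les\la^{(r+j-s_0)_+}\quad(\tfrac12\le r\le k-j).
\]
The best constants are norms, and mapping properties refer to these norms. Whenever a class is named, its index is assumed to be in the stated range. For $k=s_0$ we take $\la=1$, and the classes are the spaces $H^{s_0-j}$.
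\end{nota}

The classes increase with $j$. Coordinate derivatives raise the index by $1$, and the trace maps $\cI_j$ to $\cS_{j+1/2}$. We shall often use
\[
g\in\cS_j\ \Rightarrow\ |g|_{k-j}\les\la^\varrho,\qquad g\in\cS_{j-1/2}\ \Rightarrow\ |g|_{k-j}\les R,
\]
and the same in the interior. By interpolation and Moser's inequality, $z^\pm\in\cI_0$, and smooth functions of $(\Phi,\nab\Phi)$ lie in $\cI_{1/2}$. Smooth functions of $(y,\eta,\nab\eta)$ lie in $\cS_1$, and in $\cS_0$ after multiplication by $\wt$.

Let $\varsigma=\frac32$ on $\Om_*$ and $\varsigma=1$ on $\Ga_*$. Let $r,\alpha,\theta,\alpha',\theta'\ge0$ with $\alpha+\theta>\varsigma$ and $\alpha'+\theta'>\varsigma$. Bony's decomposition \cite[Chapter 2]{BCD} gives, on either space,
\begin{align}
\|fg\|_r&\les\|f\|_\alpha\|g\|_{r+\theta}+\|g\|_{\alpha'}\|f\|_{r+\theta'},\label{P1}\\
\|fg\|_r&\le C_r\|f\|_{L^\infty}\|g\|_r+C\|g\|_\alpha\|f\|_{r+\theta}.\label{P2}
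\end{align}

\begin{lem}\label{lem prod}
(i) $\cI_i\cI_j\subset\cI_{\max\{i,j,i+j-1\}}$ and $\cS_i\cS_j\subset\cS_{\max\{i,j,i+j-3/2\}}$.

(ii) If $c\in\cI_{1/2}$, $g\in\cI_j$ and $1\le j\le k-\frac12$, then $\|cg\|_{k-j}\le C_k\|c\|_{L^\infty}\|g\|_{k-j}+CR$. The same holds on $\Ga_*$ for $c\in\cS_1$, $g\in\cS_j$ and $\frac32\le j\le k-1$.
\end{lem}
\begin{proof}
Let $r_0=0$ on $\Om_*$ and $r_0=\frac12$ on $\Ga_*$.

(i) Let $f,g$ have indices $i,j$, let $l$ be the asserted index, and let $r_0\le r\le k-l$. Take $\alpha=\max\{r_0,s_0-i\}$, $e=\alpha+i-s_0$ and $\theta=l-j-e$. Then $\alpha+\theta=s_0+l-i-j>\varsigma$, because $s_0>5/2$. Also $\theta\ge0$: this is clear if $e=0$, and otherwise $\alpha=r_0<\varsigma$. Since $e\le(r+l-s_0)_+$,
\[
\|f\|_\alpha\|g\|_{r+\theta}\les\la^{e+(r+l-e-s_0)_+}\le\la^{(r+l-s_0)_+}.
\]
The other term of \eqref{P1} is symmetric.

(ii) Use \eqref{P2} with $\alpha=\max\{r_0,s_0-j\}$, and with $\alpha+\theta$ equal to $s_0-1$ on $\Om_*$ and to $s_0-\frac32$ on $\Ga_*$. With $e=\alpha+j-s_0\le\varrho-\frac12$, the last term is $\les\la^{e+(\varrho-1/2-e)_+}=R$.
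\end{proof}

Consequently $\nab:\cI_j\to\cI_{j+1}$ for $j\ge-\frac12$ and $\nab_\Ga:\cS_j\to\cS_{j+1}$ for $j\ge0$. On $\Ga$ we have
\begin{equation}\label{basic}
z\in\cS_{1/2},\qquad n,\ \wt\,\II,\ \wt\ka\in\cS_1,\qquad\nab z,\ Dn\in\cS_{3/2},\qquad\II,\ \ka\in\cS_2 .
\end{equation}

\subsubsection{Elliptic estimates}

All our elliptic estimates come from one procedure, which we call \emph{freezing}. For smooth coefficients, the classical estimate \cite{ADN} bounds the top norm by $C_1$ times the data plus $C_2$ times a lower norm. By localization, $C_1$ depends only on the order, the ellipticity and the size of the principal coefficients. Our principal coefficients $c$ are bounded in $C^{1/2}$. Mollifying at a scale that depends only on $M$ and the order, we get smooth coefficients $\bar c$ with $\|c-\bar c\|_{L^\infty}$ as small as we wish. We apply the classical estimate with $\bar c$, estimate the terms containing $c-\bar c$ by \eqref{P2}, and absorb the first term of \eqref{P2}. Finiteness of the top norm follows by approximating $c$.

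With $J=\det\nab\Phi$ and $\BB=J(\nab\Phi)^{-1}(\nab\Phi)^{-T}\in\cI_{1/2}$, we have $J\Delta u=\dive(\BB\nab u)$ on $\Om_*$. For $r\ge2$ and $\alpha+\theta>\frac32$, freezing gives
\begin{equation}\label{E}
\|u\|_r\les\|J\Delta u\|_{r-2}+\|\p_nu\|_{H^{r-3/2}(\Sigma)}+\mathfrak b+\|\BB\|_{r-1+\theta}\|u\|_{\alpha+1}.
\end{equation}
Here $\mathfrak b$ may be either $|u|_{r-1/2}$ or $|\BB\nab u\cdot n_*|_{r-3/2}$, where $n_*$ is the normal of $\Om_*$. If $r\le s_0+\frac12$ we can take $\theta=s_0+\frac12-r$ and $\alpha<r-1$, so that the last term reduces to $\|u\|_1$ by interpolation. Together with the Lax--Milgram theorem and interpolation of operators, this yields
\begin{equation}\label{E0}
\begin{gathered}
\|\HH g\|_{r+1/2}+|\NN g|_{r-1}\les|g|_r\les|\NN g|_{r-1}+|g|_{1/2}\qquad(\tfrac12\le r\le s_0),\\
\|\Delta^{-1}F\|_{r+2}\les\|F\|_r\qquad(0\le r\le s_0-\tfrac32).
\end{gathered}
\end{equation}

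\begin{lem}\label{lem ell}
(i) For $j\ge0$, $\nab\HH:\cS_j\to\cI_{j+1/2}$ and $\NN:\cS_j\to\cS_{j+1}$.

(ii) If $F\in\cI_j$ and $j\ge\frac32$, then $\nab\Delta^{-1}F|_\Ga\in\cS_{j-1/2}$. If $j=\frac32$, then also $\nab\Delta^{-1}F\in\cI_{1/2}$.

(iii) For $g\in\cS_j$ and $c\in\cS_1$,
\begin{alignat*}{2}
|cg|_{k-j}&\les|g|_{k-j}+R&&\qquad(\tfrac32\le j\le k-\tfrac12),\\
|g|_{k-j}&\les|\NN g|_{k-j-1}+R&&\qquad(1\le j\le k-1),\\
|g|_{k-j}&\les|\Delta_\Ga g|_{k-j-2}+R&&\qquad(2\le j\le k-\tfrac52).
\end{alignat*}
\end{lem}
\begin{proof}
Let $\Delta u\in\cI_j$ and $u|_\Ga\in\cS_{j-3/2}$, with $\frac32\le j\le k$ and $\p_nu=0$ on $\Sigma$. We claim that
\[
\|u\|_{r+2}\les\la^{(r+j-s_0)_+}\qquad(0\le r\le k-j).
\]
For $r\le s_0-\frac32$ this is \eqref{E0}. By interpolation it remains to treat $r=k-j>s_0-\frac32$. Apply \eqref{E} with $\alpha=\max\{1,s_0+1-j\}$ and $\theta=(s_0-1-\alpha)_+$. We already know that $\|u\|_{\alpha+1}\les\la^{(j-s_0)_+}$. If $j\le2$, the last term of \eqref{E} is $\les\|\BB\|_{k-j+1}\les\la^\varrho$. If $j\ge2$, it is
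\begin{equation}\label{gain}
\les\la^{(k-j-\alpha+1/2)_+}\la^{(j-s_0)_+}=R.
\end{equation}
This proves the claim. Parts (i) and (ii) follow, the norms of $\HH g$ below $H^2$ being covered by \eqref{E0}.

The first bound in (iii) is Lemma \ref{lem prod}(ii), except when $k-j<1$; in that case $c$ is a bounded multiplier on $H^{k-j}$. The second is \eqref{E0} if $k-j\le s_0$. Otherwise apply the Neumann form of \eqref{E} to $\HH g$, use \eqref{gain}, and remove the area density by the first bound. For the third, write $\Delta_\Ga$ in divergence form and freeze, using Lemma \ref{lem prod}(ii) for $\nab g\in\cS_{j+1}$.
\end{proof}

\subsubsection{Commutator estimates}

Put $\cA=-\Delta_\Ga\NN$, so that $\cA:\cS_j\to\cS_{j+3}$ for $j\ge0$.

\begin{lem}\label{lem comm}
Let $c\in\cS_1$. Then:
\begin{enumerate}
\item[(i)] $[\NN,c]:\cS_j\to\cS_{j+1/2}$ for $j\ge\frac32$;
\item[(ii)] $\NN^2+\Delta_\Ga:\cS_j\to\cS_{j+3/2}$ for $j\ge\frac12$;
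\item[(iii)] $[\cA,c\NN]:\cS_j\to\cS_{j+7/2}$ for $j\ge2$;
\item[(iv)] $[D,\nab_\Ga],\,[D,\NN]:\cS_j\to\cS_{j+1}$ and $[D,\cA]:\cS_j\to\cS_{j+3}$ for $j\ge\frac12$;
\item[(v)] $|[D,\NN]g|_0\les|g|_1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In \eqref{N1}, $g\NN c\in\cS_j\cS_2\subset\cS_{j+1/2}$ and $\nab\HH c\cdot\nab\HH g\in\cI_{3/2}\cI_{j+1/2}\subset\cI_{j+1}$. Apply Lemma \ref{lem ell}(ii).

(ii) Let $u=\HH g$. Since $\Delta(\chi\p_iu)\in\cI_{j+3/2}$, \eqref{N2} gives $\NN(\p_iu)-\p_n\p_iu\in\cS_{j+1}$. By (i),
\[
\NN^2g=\NN(n_i\p_iu)=\p_n^2u\quad\text{modulo }\cS_{j+3/2}.
\]
By \eqref{G1}, $\p_n^2u+\Delta_\Ga g=-\ka\NN g\in\cS_{j+3/2}$.

(iii) Write $[\cA,c\NN]=(\cA-\NN^3)c\NN+[\NN^3,c]\NN-c\NN(\cA-\NN^3)$ and use (i) and (ii).

(iv) Use \eqref{G2}, \eqref{N3} and \eqref{basic}. The argument of $\Delta^{-1}$ in \eqref{N3} lies in $\cI_1\cI_{j+3/2}+\cI_2\cI_{j+1/2}\subset\cI_{j+3/2}$.

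(v) Part (iv) with $k=s_0$ shows that $[D,\NN]:H^{3/2}\to H^{1/2}$. Next differentiate $\int_\Ga h\NN g=\int_\Om\nab\HH g\cdot\nab\HH h$ in time, with $Dg=Dh=0$ on $\Ga$. We obtain
\begin{equation}\label{form}
\int_\Ga h[D,\NN]g=-\int_\Ga h\dive_\Ga z\,\NN g-\int_\Om(\p_iz_j+\p_jz_i)\p_i\HH g\,\p_j\HH h .
\end{equation}
Since $\dive_\Ga z\in H^{s_0-3/2}$ is a multiplier on $H^{1/2}$, we get $[D,\NN]:H^{1/2}\to H^{-1/2}$. Now interpolate.
\end{proof}

\section{Elliptic estimates for the pressure and the Taylor coefficient}

\begin{prop}\label{prop p}
We have $\nab p\in\cI_{1/2}$, $a\in\cS_1$ and $\wt\,\nab\HH\ka\in\cI_{3/2}$. Near $\Ga$,
\begin{equation}\label{Dp}
D_tp=g_1+\wt g_2,\qquad g_1=g_2=0\text{ on }\Ga,\qquad\|g_1\|_{s_0}+\|g_2\|_{s_0-1/2}\les1 .
\end{equation}
If $k\ge6$, then moreover
\begin{equation}\label{Da}
\|D_ta\|_{L^\infty}\les1+\wt\la^{1/2},\qquad\Delta_\Ga a-a\NN\ka\in\cS_{5/2}.
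\end{equation}
Finally, two states satisfy $\|a-a'\|_{L^\infty}\les\|U-U'\|_{s_0,0}$.
\end{prop}
\begin{proof}
The source $f=\Delta p=-\p_iz_j^+\p_jz_i^-$ lies in $\cI_1$, so the first assertions follow from Lemma \ref{lem ell}. The last one follows by subtracting the two equations on $\Om_*$ and using \eqref{E0}.

Let $\tilde D=\p_t+\chi v\cdot\nab$. Then
\[
\tilde Dp=\Delta^{-1}\big(\tilde Df+2\nab(\chi v):\nab^2p+\Delta(\chi v)\cdot\nab p\big).
\]
By \eqref{Els}, $\tilde Dz^\pm=-\nab p-\si\nab\HH\ka+(\chi v-z^\mp)\cdot\nab z^\pm$. Hence the argument of $\Delta^{-1}$ equals $F_1+\wt F_2$ with $F_1\in\cI_2$ and $F_2\in\cI_{5/2}$. Setting $g_i=\Delta^{-1}F_i$ gives \eqref{Dp}. On $\Ga$ we have $\nab g_1\in\cS_{3/2}$ and $\nab g_2\in\cS_2$. Since $D_ta=(\p_nv-D_tn)\cdot\nab p-\p_nD_tp$ and $H^{s_0-3/2}(\Ga_*)\subset L^\infty$, the bound for $D_ta$ follows.

Now apply \eqref{N2} to $\p_ip$, whose trace is $-an_i$. As $\Delta(\chi\p_ip)\in\cI_2$, we find, modulo $\cS_{3/2}$,
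\[
n\cdot\NN(an)=-\p_n^2p=-f-a\ka=-a\ka .
\]
The last term of \eqref{N1} lies in $\cS_{3/2}$ when both factors are in $\cS_1$. Applied to $|n|^2=1$, this gives $n\cdot\NN n\in\cS_{3/2}$. Applied to $an_i$, it then gives $n\cdot\NN(an)-\NN a\in\cS_{3/2}$. Thus $\NN a+a\ka\in\cS_{3/2}$. By Lemma \ref{lem comm}(i),(ii), modulo $\cS_{5/2}$,
\[
\Delta_\Ga a=-\NN^2a=\NN(a\ka)=a\NN\ka .\qedhere
\]
\end{proof}

\section{Estimates for the full Sobolev norms}

Let $k=3m+3$ with $m\ge1$. Our top-order unknowns are
\[
\omega^\pm=\curl z^\pm,\qquad X^\pm=\cA^m\cL z^\pm=\cA^mD^\pm\ka,\qquad Y=\cA^m\ka .
\]
By \eqref{basic}, $X^\pm\in\cS_{k-1/2}$, $Y\in\cS_{k-1}$ and $\wt Y\in\cS_{k-2}$. In particular
\begin{equation}\label{sizes}
|X^\pm|_{1/2}+|Y|_1+\wt|Y|_2\les\la^\varrho,\qquad\wt|Y|_1\les\la^{\varrho-1}.
\end{equation}

\begin{prop}\label{prop coer}
We have
\[
\|U\|_{k,\si}\les\sum_\pm\big(\|\omega^\pm\|_{k-1}+|X^\pm|_{1/2}\big)+|\NN Y|_0+\wt|\NN Y|_1+R,
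\]
and $\|\omega^\pm\|_{k-1}\les\|\nab^{k-1}\omega^\pm\|_{L^2(\Om)}+R$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem ell}(iii) repeatedly, starting from $\cL z^\pm\in\cS_{5/2}$, $\ka\in\cS_2$ and $\wt\ka\in\cS_1$. This gives
\[
|\cL z^\pm|_{k-5/2}\les|X^\pm|_{1/2}+R,\qquad|\ka|_{k-2}\les|\NN Y|_0+R,\qquad\wt|\ka|_{k-1}\les\wt|\NN Y|_1+R .
\]

\emph{The surface.} We have $\ka=-c^{ij}\nab_i\nab_j\eta+c'$, where $c^{ij},c'$ are smooth functions of $(y,\eta,\nab\eta)$ and $(c^{ij})$ is uniformly positive. Freeze, using \eqref{P2} with $\alpha=s_0-2$ and $\theta=\frac12$. Since $|c|_{k-3/2}+\wt|c|_{k-1/2}\les R$ for each of these coefficients, we get $|\eta|_k\les|\ka|_{k-2}+R$ and $\wt|\eta|_{k+1}\les\wt|\ka|_{k-1}+R$.

\emph{The fields.} For a smooth surface and fields tangent to $\Sigma$, the div-curl estimate and the ellipticity of $\Delta_\Ga$, applied to $z\cdot n$, give
\[
\|z\|_k\le C_1\big(\|\dive z\|_{k-1}+\|\curl z\|_{k-1}+|n\cdot\Delta_\Ga z|_{k-5/2}\big)+C_2\|z\|_{k-1}.
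\]
By localization, $C_1$ depends only on the $C^1$ bounds of $\Phi$ and $\Phi^{-1}$. Freeze by mollifying $\eta$, and apply Lemma \ref{lem prod}(ii) to $\nab z\in\cI_1$ and to the second derivatives of $z|_\Ga$, which lie in $\cS_{5/2}$. The first-order boundary terms lie in $\cS_2\cS_{3/2}\subset\cS_2$, and so does $\cL z+n\cdot\Delta_\Ga z$. Hence
\[
\|z^\pm\|_k\les\|\omega^\pm\|_{k-1}+|\cL z^\pm|_{k-5/2}+R .
\]

Finally, expand $k-1$ derivatives of $\omega^\pm\circ\Phi$ by the chain rule. By Lemma \ref{lem prod}(i), each term containing a derivative of $\nab\Phi$ lies in $\cI_{k-1/2}$, and so is $O(R)$ in $L^2$.
\end{proof}

\section{Energy estimates uniform in the surface tension}\label{sect energy}

In this section $k=3m+3\ge6$, and $U$ is a solution with $\|U\|_{k+3,\si}$ bounded. This bound only serves to justify the calculations.

\subsection{The equations on the boundary}

\begin{lem}\label{lem red}
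We have
\begin{equation}\label{red}
D^\mp X^\pm+\si\cA Y+a\NN Y=F^\pm,\qquad D^\pm Y=X^\pm+G^\pm,
\end{equation}
where $F^\pm\in\cS_{k-1/2}$, $G^\pm\in\cS_{k-1}$ and $\wt G^\pm\in\cS_{k-2}$.
\end{lem}
\begin{proof}
The second equation holds with $G^\pm=[D^\pm,\cA^m]\ka$. The bounds follow from Lemma \ref{lem comm}(iv), applied to $\ka\in\cS_2$ and to $\wt\ka\in\cS_1$.

For the first equation, \eqref{G2} gives $D\II\in\cS_{5/2}$ and $[D,\Delta_\Ga]z\in\cS_{5/2}$. The first expression in \eqref{G3} then shows that $[D^\mp,\cL]z^\pm\in\cS_{5/2}$. By \eqref{Els} and the second expression in \eqref{G3},
\[
\cL(D^\mp z^\pm)=-\Delta_\Ga a-\si\cA\ka-a|\II|^2+\si|\II|^2\NN\ka-\si|\nab_\Ga\ka|^2 .
\]
The factors $\II$, $\wt\NN\ka$ and $\wt\nab_\Ga\ka$ lie in $\cS_2$, while $a$ and $\wt\,\II$ lie in $\cS_1$. So the last three terms lie in $\cS_1\cS_2\cS_2\subset\cS_{5/2}$. With \eqref{Da} we conclude that
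\[
D^\mp\cL z^\pm+\si\cA\ka+a\NN\ka\in\cS_{5/2}.
\]
Apply $\cA^m$. By Lemma \ref{lem comm}(iii),(iv), both $[\cA^m,a\NN]\ka$ and $[D^\mp,\cA^m]\cL z^\pm$ lie in $\cS_{k-1/2}$.
\end{proof}

Lemma \ref{lem red} is a statement at a single time. It holds for every sufficiently regular state, if time derivatives are computed from \eqref{MHD}.

\subsection{Closing the estimate}

\begin{prop}\label{prop energy}
If $\|U\|_{s_0,\si}\le M$ and \eqref{RT} holds on $[0,T]$, then $\|U(t)\|_{k,\si}\le Ce^{Ct}(1+\|U(0)\|_{k,\si})$ on $[0,T]$. The constant depends only on the chart and on $s_0,k,M,c_0$.
\end{prop}
\begin{proof}
At each time let $\la$ be the least number allowed by \eqref{standing}. If $\si<c_0$, put $b=a\ge c_0$. If $\si\ge c_0$, put $b=0$; then $a\NN Y\in\cS_{k-1}$, and we move this term into $F^\pm$. With $\langle\cdot,\cdot\rangle$ the pairing of $L^2(\Ga)$ and $W=\NN Y$, define
\[
E=\sum_\pm\|\nab^{k-1}\omega^\pm\|_{L^2(\Om)}^2+\frac14\sum_\pm\langle\NN X^\pm,X^\pm\rangle+\frac\si2\langle\nab_\Ga W,\nab_\Ga W\rangle+\frac12\langle bW,W\rangle .
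\]
By \eqref{sizes}, $E\les\la^{2\varrho}$ and $\wt|W|_0\les\la^{\varrho-1}$. Since $X^\pm$ has mean zero on $\Ga$, Poincar\'e's inequality gives $|X^\pm|_{1/2}^2\les\langle\NN X^\pm,X^\pm\rangle$. In both cases Proposition \ref{prop coer} therefore yields $\|U\|_{k,\si}\les E^{1/2}+\la^{\varrho-1/2}$. Hence
\[
1+E\approx\la^{2\varrho}\approx1+\|U\|_{k,\si}^2,
\]
and it suffices to show $dE/dt\les\la^{2\varrho}$.

\emph{Vorticity.} By the curl of \eqref{Els}, $D^\mp\nab^{k-1}\omega^\pm$ is a sum of products $\nab^iz\,\nab^jz$ with $i,j\ge1$ and $i+j=k+1$. These lie in $\cI_k$. So the first sum in $E$ has derivative $O(\la^{2\varrho})$.

\emph{Kinetic part.} Let $X=\frac12(X^++X^-)$. We differentiate $\langle\NN X^\pm,X^\pm\rangle=\int_\Om|\nab\HH X^\pm|^2$ along $D^\mp$, as in \eqref{form}. Since $|F^\pm|_{1/2}\les\la^\varrho$,
\begin{equation}\label{kin}
\frac d{dt}\frac14\sum_\pm\langle\NN X^\pm,X^\pm\rangle=-\langle\NN X,\si\cA Y+bW\rangle+O(\la^{2\varrho}).
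\end{equation}

\emph{Potential part.} Averaging the second equation of \eqref{red} gives
\[
D_tW=\NN X+\mathcal E,\qquad\mathcal E=\tfrac12\NN(G^++G^-)+[D_t,\NN]Y .
\]
By \eqref{E0} and Lemma \ref{lem comm}(iv),(v), $|\mathcal E|_0+\wt|\mathcal E|_1\les\la^\varrho$. The coefficients in $[D_t,\nab_\Ga]$ and $\dive_\Ga v$ are bounded, and $-\Delta_\Ga W=\cA Y$. Hence the last two terms of $E$ have derivative
\[
\langle\si\cA Y+bW,\NN X\rangle+\tfrac12\langle(D_tb)W,W\rangle+O(\la^{2\varrho}).
\]
The first term cancels the one in \eqref{kin}. By \eqref{Da}, the second is
\[
\les|W|_0^2+\la^{1/2}\big(\wt|W|_0\big)|W|_0\les\la^{2\varrho}.\qedhere
\]
\end{proof}

\section{Estimates for the difference of two solutions}\label{sect diff}

Here we use the preceding results with $k=s_0$ only, so no smoothness is assumed.

\begin{prop}\label{prop diff}
Let $U,U'$ be solutions on $[0,T]$, $T\le1$, in one chart, with coefficients $\si\ge\si'$. Assume that $\|U\|_{s_0,\si}\le M$, $\|U'\|_{s_0,\si'}\le M$, and that both satisfy \eqref{RT} on $[0,T]$. Then $d(t):=\|U(t)-U'(t)\|_{0,\si'}$ satisfies $d(t)\les d(0)+\si-\si'$.
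\end{prop}

Since $d\les1$, we may assume that $d(0)+\si-\si'$ is small. By a continuity argument it suffices to work while $d$ is small, so that $h:=\eta-\eta'$ is small in $L^\infty$. Then either $a,a'\ge c_0$ or $\si'\ge c_0/2$. We treat the first case until the last paragraph of this section.

\subsection{The distance functional}

We work in the coordinates $(y,\tau)$ and write $V^y,V^\tau$ for the components of a vector field. Put $\zeta=\min\{\eta,\eta'\}$ and $\tilde\Om=\Om\cap\Om'$. The graph $\tilde\Ga$ of $\zeta$ is uniformly Lipschitz in space and time. On $\tilde\Om$ let $w^\pm=z^\pm-z'^\pm$ and $w=v-v'$. Let $u=v^y|_\Ga$ and $u'=v'^y|_{\Ga'}$; these are vector fields on $\Ga_*$, bounded in $H^{s_0-1/2}$. With $\vartheta=1/(2s_0)<1/5$, interpolation and the trace inequality $|f|_0^2\les\|f\|_0\|f\|_1$ give
\begin{equation}\label{interp}
|h|_0+|u-u'|_0+\sqrt{\si'}|h|_{3/2}\les d^{1-\vartheta},\qquad|h|_{3/2}\les d^{1-3\vartheta},\qquad|h|_{s_0-1/2}+\sqrt{\si'}|h|_{s_0+1/2}\les d^\vartheta .
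\end{equation}

The area of $\Ga$ is $\int_{\Ga_*}\Theta(y,\eta,\nab\eta)\,dy$, where $\Theta(y,\tau,\xi)$ is smooth and strictly convex in $\xi$. As the volume element is $dy\,d\tau$, we have $\ka=\Theta_\tau-\dive\Theta_\xi$. Denote by a bar the average along the segment from $\eta'$ to $\eta$. Then
\begin{equation}\label{kappadiff}
\ka-\ka'=-\dive(G\nab h)+ch,\qquad G=\overline{\Theta_{\xi\xi}},\qquad c=\overline{\Theta_{\tau\tau}}-\dive\overline{\Theta_{\tau\xi}}.
\end{equation}
The matrix $G$ is uniformly positive, and $\sqrt{\si'}(|G|_{s_0}+|c|_{s_0-1})\les1$. Define
\[
\mathcal D=\frac14\sum_\pm\int_{\tilde\Om}|w^\pm|^2+\int_{\Om\setminus\Om'}p+\int_{\Om'\setminus\Om}p'+\frac{\si'}2\int_{\Ga_*}G\nab h\cdot\nab h\,dy .
\]

We claim that $\mathcal D\approx d^2$. Since $\nab p,\nab p'\in C^{1/2}$ and $a,a'\ge c_0$, the two pressure integrals add up to a quantity comparable to $|h|_0^2$. Since $w^\pm$ is Lipschitz,
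\begin{equation}\label{cubic}
\int_{\tilde\Ga}|w^\pm|^3\les\int_{\tilde\Om}|w^\pm|^2(|w^\pm|+|\nab w^\pm|)\les\int_{\tilde\Om}|w^\pm|^2 .
\end{equation}
Extend $z^\pm,z'^\pm$ to Lipschitz fields. As $\|\Phi-\Phi'\|_0\les|h|_0$, the norm $\|Z^\pm-Z'^\pm\|_0$ is comparable to $\|z^\pm-z'^\pm\|_{L^2(\Om)}$ up to $O(|h|_0)$. The part $\Om\setminus\tilde\Om$ contributes at most $C\int_{\tilde\Ga}|h|(|w^\pm|^2+h^2)$ to the square of the latter norm. This is controlled by \eqref{cubic} and $|h|_0^2$, which proves the claim.

\subsection{Cancellation of the pressure}

We have $D^\mp w^\pm=-\nab(P-P')-w^\mp\cdot\nab z'^\pm$. The normal speed of $\tilde\Ga$ differs from the normal component of $z^\mp$ by at most $|w^\mp|$. So by \eqref{cubic},
\[
\frac d{dt}\frac14\sum_\pm\int_{\tilde\Om}|w^\pm|^2=-\int_{\tilde\Om}w\cdot\nab(P-P')+O(d^2).
\]
Write $P-P'=(p-p')+(\si-\si')\HH\ka+\si'(\HH\ka-\HH'\ka')$. As $|\ka|_{1/2}\les1$, the middle term contributes $O((\si-\si')d)$. The first contributes
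\[
-\int_{\Ga'\cap\Om}p\,w\cdot n'+\int_{\Ga\cap\Om'}p'\,w\cdot n .
\]
These integrals cancel the boundary terms in
\[
\frac d{dt}\int_{\Om\setminus\Om'}p=\int_{\Om\setminus\Om'}D_tp+\int_{\Ga'\cap\Om}p\,w\cdot n',\qquad
\frac d{dt}\int_{\Om'\setminus\Om}p'=\int_{\Om'\setminus\Om}D_t'p'-\int_{\Ga\cap\Om'}p'\,w\cdot n .
\]

In \eqref{Dp}, $g_1$ is Lipschitz. Also $\p_\tau g_2\in H^1$, which implies $\sup_\tau|\p_\tau g_2|\in L^4(\Ga_*)$. Both $g_1$ and $g_2$ vanish on $\Ga$, so
\[
\int_{\Om\setminus\Om'}|D_tp|\les|h|_0^2+\wt\,|h|_0\|h\|_{L^4}\les|h|_0^2+\big(\sqrt{\si'}+\sqrt{\si-\si'}\big)|h|_0^{3/2}|h|_1^{1/2}\les d^2+(\si-\si')^2 .
\]
The last step uses $|h|_1\les1$ and Young's inequality. The term $D_t'p'$ is treated in the same way.

\subsection{The surface tension term}

It remains to treat
\[
I=-\si'\int_{\tilde\Om}w\cdot\nab(\HH\ka-\HH'\ka')=-\si'\int_{\Ga_*}\fq\,(\HH\ka-\HH'\ka')(y,\zeta)\,dy,\qquad\fq=(w^\tau-w^y\cdot\nab\zeta)|_{\tau=\zeta}.
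\]
By the divergence theorem,
\begin{equation}\label{flux}
\Big|\int_{\Ga_*}\fq\,\varphi(y,\zeta)\,dy\Big|\les d\,\|\nab\varphi\|_{L^2(\tilde\Om)},\qquad\text{so that}\qquad|\fq|_{-1/2}\les d .
\end{equation}
Fix $q>2$ such that $H^{s_0-5/2}\subset L^q$ in dimensions two and three. Recall that $H^1(\Ga_*)$ embeds in every Lebesgue space with finite exponent.

We first replace $(\HH\ka)(y,\zeta)$ by $\ka(y)$. The function $f=\sqrt{\si'}\HH\ka$ is bounded in $H^{s_0-1/2}$, so it has an extension bounded in $W^{2,q}$. Hence $\|\nab^2f(y,\cdot)\|_{L^2_\tau}$ is bounded in $L^q(\Ga_*)$, and $\|\nab f(y,\cdot)\|_{L^2_\tau}$ is bounded in $L^\infty(\Ga_*)$. Let $h_+=\eta-\zeta$ and $\varphi=f(y,\tau)-f(y,\tau+h_+(y))$, cut off inside the collar. Then
\[
\|\nab\varphi(y,\cdot)\|_{L^2_\tau}\les|h(y)|\,\|\nab^2f(y,\cdot)\|_{L^2_\tau}+(|h(y)|+|\nab h(y)|)\,\|\nab f(y,\cdot)\|_{L^2_\tau},
\]
so $\|\nab\varphi\|_{L^2}\les|h|_1$. By \eqref{flux}, the replacement costs $O(d\sqrt{\si'}|h|_1)=O(d^2)$. The same holds for $\HH'\ka'$. Since $\sqrt{\si'}|ch|_1\les|h|_1$, \eqref{kappadiff} gives
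\[
I=\si'\int_{\Ga_*}\fq\,\dive(G\nab h)\,dy+O(d^2).
\]

The kinematic conditions and $\dive v=\dive v'=0$ give
\begin{equation}\label{q}
\fq=\p_th+\dive\Big(\int_\zeta^\eta v^y\,d\tau-\int_\zeta^{\eta'}v'^y\,d\tau\Big)=\p_th+\dive(hu)+\dive\fr,\qquad|\fr|\les|h|\,(|h|+|u-u'|).
\end{equation}
We take the remainder $\fr$ first. By \eqref{P2} and \eqref{interp},
\[
\sqrt{\si'}\,|G\nab h|_{s_0-1/2}\les\sqrt{\si'}|h|_{s_0+1/2}+\sqrt{\si'}|G|_{s_0-1/2}|h|_{s_0-1/2}\les d^\vartheta .
\]
So H\"older's inequality gives
\[
\si'\Big|\int\fr\cdot\nab\dive(G\nab h)\Big|\les\sqrt{\si'}\|\nab\dive(G\nab h)\|_{L^q}\cdot\sqrt{\si'}|h|_1\cdot(|h|_0+|u-u'|_0)\les d^\vartheta\,d\,d^{1-\vartheta}=d^2 .
\]
Next, $u$ is bounded in $W^{2,q}$, so $\nab(\p_th+\dive(hu))=(\p_t+\nab_u)\nab h$ up to a term of $L^2$ norm $O(|h|_1)$. Therefore
\[
I=-\frac d{dt}\frac{\si'}2\int G\nab h\cdot\nab h+\frac{\si'}2\int\big((\p_t+\nab_u)G\big)\nab h\cdot\nab h+O(d^2).
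\]
The kinematic conditions show that $(\p_t+\nab_u)\nab\eta$ and $(\p_t+\nab_{u'})\nab\eta'$ are bounded. Hence
\[
|(\p_t+\nab_u)G|\les1+|u-u'|\,(1+|\nab^2\eta'|).
\]
Since $\sqrt{\si'}\nab^2\eta'$ is bounded, the second integral is
\[
\les d^2+\sqrt{\si'}\,|u-u'|_0\,|h|_{3/2}^2\les d^2+d^{3-5\vartheta}\les d^2 .
\]
Altogether $d\mathcal D/dt\les\mathcal D+(\si-\si')^2$, and Gr\"onwall's inequality proves Proposition \ref{prop diff} when $a,a'\ge c_0$.

If instead $\si'\ge c_0/2$, the pressure integrals are still $O(|h|_0^2)$. We add a large multiple of $|h|_0^2$ to $\mathcal D$ to restore $\mathcal D\approx d^2$. Now $|h|_1\les d$, so \eqref{interp}, \eqref{flux} and \eqref{q} give
\[
\frac d{dt}|h|_0^2\les|h|_{1/2}|\fq|_{-1/2}+|h|_0^2+\|\nab h\|_{L^4}\|h\|_{L^4}\,d^{1-\vartheta}\les d^2+d^{3-4\vartheta}\les d^2 .
\]
The rest of the argument is unchanged. \qed

\section{The zero surface tension limit}\label{sect limit}

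Fix a multiple $k$ of $3$ with $k\ge\max\{9,s+1\}$. We use the following consequence of the Littlewood--Paley decomposition and Schur's test:
\begin{equation}\label{sum}
\|W_\nu\|_{\bH^0}\le2^{-\nu s}c_\nu,\quad\|W_\nu\|_{\bH^k}\le2^{\nu(k-s)}c_\nu\quad\Longrightarrow\quad\Big\|\sum_{\nu\ge\mu}W_\nu\Big\|_{\bH^s}^2\les\sum_{\nu\ge\mu}c_\nu^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm wp}]
\emph{Step 1: $\si>0$.} In this step we allow $|\eta_0|_{5/2}\le3\delta_*/4$. By Proposition \ref{prop p}, there is $\delta_0>0$, depending only on $M$, $c_0$ and the chart, with the following property. Every state in
\[
\mathcal O=\{U:\|U-U_0\|_{s_0,\si}\le2\delta_0\}
\]
satisfies $|\eta|_{5/2}\le7\delta_*/8$ and \eqref{RT} with $c_0/2$. Let $U_{0,\nu}$ and $c_\nu$, $\nu\ge\nu_0$, be given by Lemma \ref{lem reg}. Increase $\nu_0$, uniformly in the data, so that $\|U_{0,\nu}-U_0\|_{s_0,\si}\le\delta_0$. By Proposition \ref{prop smooth} with $K=k+3$, the solution $U_\nu$ with data $U_{0,\nu}$ exists as long as it stays in $\mathcal O$.

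Given $\mu$, let $T_\mu\le1$ be the largest time up to which $U_{\nu_0},\dots,U_\mu$ all stay in $\mathcal O$. On $[0,T_\mu]$, Propositions \ref{prop energy} and \ref{prop diff} give
\begin{equation}\label{dyadic}
\|U_\nu\|_{k,\si}\les2^{\nu(k-s)}c_\nu\quad(\nu\le\mu),\qquad\|U_{\nu+1}-U_\nu\|_{0,\si}\les2^{-\nu s}c_\nu\quad(\nu<\mu).
\end{equation}
By \eqref{sum}, $\|U_\nu\|_{s,\si}\les1$ for $\nu\le\mu$. The equations give $\|\p_tU_\nu\|_{0,\si}\les1$. By interpolation,
\[
\|U_\nu(t)-U_\nu(0)\|_{s_0,\si}\le Ct^{1-s_0/s},
\]
with $C$ independent of $\mu$, $\si$ and the data. Choose $T\le1$ with $CT^{1-s_0/s}<\delta_0$. Then $T_\mu\ge T$ for all $\mu$. By \eqref{sum} and \eqref{dyadic}, $\bU_\nu$ converges in $C([0,T];\bH^s)$ to a solution $\bU$, and
\begin{equation}\label{tail}
\sup_{[0,T]}\|\bU-\bU_\mu\|_{\bH^s}^2\les\sum_{\nu\ge\mu}c_\nu^2 .
\end{equation}

\emph{Step 2: convergent data.} Let $(\si_n,\bU_0^n)$ converge in $[0,1]\times\bH^s$, with $\si_n>0$ and with uniform constants in Step 1. The sequences $(c_\nu^n)_\nu$ converge in $\ell^2$, so the right side of \eqref{tail} tends to zero as $\mu\to\infty$, uniformly in $n$. Thus, for every $\eps>0$, all the $\bU^n(t)$ lie within $\eps$ in $\bH^s$ of one bounded subset of $\bH^k$.

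By Proposition \ref{prop diff} and interpolation, $\bU^n$ is Cauchy in $C([0,T];\bH^0)$. Splitting into low and high frequencies, the two facts show that it is Cauchy in $C([0,T];\bH^s)$. Its limit solves \eqref{MHD} with the limiting coefficient and data.

\emph{Step 3: conclusion.} Data with $\si=0$ are limits of data as in Step 2: regularize them by Lemma \ref{lem reg} and let $\si_n\to0$ fast enough. This gives existence for $\si=0$, after decreasing $T$ uniformly. Uniqueness and \eqref{Lip} follow from Proposition \ref{prop diff}, since its hypotheses persist locally in time along any solution continuous in $\bH^s$. Continuity follows from Step 2, with a diagonal argument for those $n$ with $\si_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm limit}]
By compactness we can split $[0,T_*]$ into finitely many intervals with two properties. On each of them there is a chart in which $|\eta|_{5/2}\le\delta_*/4$, $\|U\|_{s,0}\le M-1$ and $a\ge2c_0$. Each is shorter than the time given by Theorem \ref{thm wp} for that chart. The continuity statement in that theorem carries the convergence in part 1 across each interval, and \eqref{Lip} with $\si'=0$ carries the bound in part 2.

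Both properties survive a change of chart. Indeed, composition and inversion of $H^s$ diffeomorphisms are continuous \cite{IKT}. The new graph function satisfies $|\tilde\eta|_{s+1}\les1+|\eta|_{s+1}$, by Moser's inequality. Finally, by Section \ref{sect diff}, $\|U^\si-U\|_{0,0}^2$ is comparable to the intrinsic quantity
\[
\sum_\pm\|z^{\si,\pm}-z^\pm\|^2_{L^2(\Om^\si\cap\Om)}+\int_{\Om^\si\triangle\Om}\operatorname{dist}(x,\Ga)\,dx .
\]

For part 3, let $\varphi=\curl\psi$, with $\psi$ smooth and supported near $\Ga_0$. By Stokes' theorem, $\int_{\Ga_0}\ka\,\varphi\cdot n=\pm\int_{\Ga_0}(n\times\nab_\Ga\ka)\cdot\psi$. Since $\nab_\Ga\ka\not\equiv0$, we can choose $\psi$ so that this number is positive. Every solution satisfies
\[
\frac d{dt}\int_{\Om_t}v\cdot\varphi=\int_{\Om_t}(v\otimes v-B\otimes B):\nab\varphi-\si\int_{\Ga_t}\ka\,\varphi\cdot n .
\]
The last integral equals $\int_{\Ga_t}\dive_\Ga\varphi$, which is continuous under $C^1$ convergence of surfaces. By part 1, for $U^\si$ it is at least some $c'>0$ on an interval $[0,t_0]$, for all small $\si$. The volume integrals for $U^\si$ and $U$ differ by $O(\|U^\si-U\|_{0,0})$. Subtracting the two identities and integrating in time gives $c't_0\si\les\sup_{[0,t_0]}\|U^\si-U\|_{0,0}$.
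\end{proof}

\appendix
\section{Regularization of the initial data}\label{app reg}

\begin{lem}\label{lem reg}
Let $s>5/2$, let $k\ge s+1$ be an integer, and let $U$ be a state with $\|U\|_{s,\si}\le M$ and $|\eta|_{5/2}\le3\delta_*/4$. There are smooth states $U_\nu$, $\nu\ge\nu_0$, and numbers $c_\nu\ge2^{-\nu/4}$, with $c_{\nu+1}\approx c_\nu$ and $\sum c_\nu^2\les1$, such that
\[
\|U_\nu-U\|_{0,\si}\les2^{-\nu s}c_\nu,\qquad\|U_\nu\|_{k,\si}\les2^{\nu(k-s)}c_\nu .
\]
The constants and $\nu_0$ depend only on the chart and on $s,k,M$. The sequence $(c_\nu)\in\ell^2$ depends continuously on $\bU\in\bH^s$.
\end{lem}
\begin{proof}
Let $S_\nu$ and $\Delta_\nu$ be the Euclidean Littlewood--Paley operators, and let $T_\beta$ denote the paraproduct. Extend $Z^\pm$ by a fixed Stein operator. Take a partition of unity $\chi_i$ on $\Ga_*$ subordinate to coordinate patches, and cutoffs $\tilde\chi_i$ equal to $1$ on the support of $\chi_i$. Put $f_i=\chi_i\eta$.

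Let $\beta=B^y|_\Ga$, localized to the patches when necessary. Tangency means that $\beta\cdot\nab\eta=B^\tau|_\Ga\in H^{s-1/2}$. Hence $\gamma_i:=T_\beta\cdot\nab f_i$ lies in $H^{s-1/2}$ and depends continuously on $\bU$. Set
\[
c_\nu=2^{-\nu/4}+\sum_l2^{-|\nu-l|/4}\,2^{ls}\Big(\sum_\pm\|\Delta_lZ^\pm\|_{L^2}+\sum_i\big((1+\wt2^l)\|\Delta_lf_i\|_{L^2}+2^{-l/2}\|\Delta_l\gamma_i\|_{L^2}\big)\Big),
\]
and write $\eps_\nu=2^{-\nu s}c_\nu$. Define $\eta_\nu=\sum_i\tilde\chi_iS_\nu f_i$, and on $\Om_\nu=\Phi_{\eta_\nu}(\Om_*)$ define $z^{\flat\pm}=(S_\nu Z^\pm)\circ\Phi_{\eta_\nu}^{-1}$. These obey the required bounds but not the constraints.

We correct the corresponding fields $v^\flat$ and $B^\flat$ by subtracting gradients. For $V=v$ or $B$, let $\phi$ solve
\[
\int_{\Om_\nu}\nab\phi\cdot\nab\psi=\int_{\Om_\nu}V^\flat\cdot\nab\psi\qquad\text{for all }\psi .
\]
Here $\phi,\psi\in H^1$ vanish on $\Ga_\nu$ if $V=v$, and have mean zero if $V=B$. The corrected fields $V^\flat-\nab\phi$ form a smooth state. It remains to bound $\nab\phi$.

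\emph{Two commutator bounds.} Let $\beta_\nu=B^{\flat y}|_{\Ga_\nu}$. We claim that
\begin{equation}\label{tang}
|\beta\cdot\nab(\eta-\eta_\nu)|_{-1/2}\les\eps_\nu,\qquad|\beta_\nu\cdot\nab\eta_\nu|_{k-1/2}\les2^{\nu k}\eps_\nu .
\end{equation}
Derivatives of $\tilde\chi_i$ are harmless, so we work with one $f=f_i$. As $\beta\in C^{1+}$, the operator $(\beta-T_\beta)\cdot\nab$ is bounded on $L^2$. Moreover $\mathcal C=[T_\beta\cdot\nab,S_\nu]f$ has frequencies comparable to $2^\nu$ and $L^2$ norm $O(\eps_\nu)$. The claim follows from the identities
\begin{align*}
\beta\cdot\nab(1-S_\nu)f&=(1-S_\nu)\gamma_i-\mathcal C+(\beta-T_\beta)\cdot\nab(1-S_\nu)f,\\
\beta_\nu\cdot\nab S_\nu f&=S_\nu\gamma_i+\mathcal C+T_{\beta_\nu-\beta}\cdot\nab S_\nu f+(\beta_\nu-T_{\beta_\nu})\cdot\nab S_\nu f .
\end{align*}
In the second one we use $\|\beta_\nu-\beta\|_{L^\infty}\les2^{-\nu}$, and we bound the last term by $|\beta_\nu|_{k-1/2}\|\nab f\|_{L^\infty}\les2^{\nu k}\eps_\nu$.

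\emph{The low norm.} Extend $V$ to a Lipschitz field. Then $\|V^\flat-V\|_{L^2(\Om_\nu)}\les\eps_\nu$, and
\[
\int_{\Om_\nu}V\cdot\nab\psi=\int_{\Ga_\nu}\psi\,V\cdot n-\int_{\Om_\nu\setminus\Om}\psi\dive V .
\]
The last integral is $\les|\eta-\eta_\nu|_0\|\psi\|_1$. The boundary integral vanishes for $V=v$. For $V=B$, the flux density is $\beta\cdot\nab(\eta-\eta_\nu)+O(|\eta-\eta_\nu|)$, to which \eqref{tang} applies. Hence $\|\phi\|_1\les\eps_\nu$.

\emph{The high norm.} Apply \eqref{E} with $r=k+1$, $\alpha=0$ and $\theta=2$. The source $J\dive V^\flat$ and the Neumann data on $\Sigma$ are $O(2^{\nu k}\eps_\nu)$ in the norms required there. So is the conormal datum $B^{\flat\tau}-\beta_\nu\cdot\nab\eta_\nu$, by \eqref{tang}. The last term of \eqref{E} is $\les2^{\nu(k+5/2-s)}\eps_\nu\le2^{\nu k}\eps_\nu$. Thus $\|\phi\|_{k+1}\les2^{\nu k}\eps_\nu$. By \eqref{P2} with the same $\alpha,\theta$, the Eulerian gradient of $\phi$ obeys this bound in $H^k$.
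\end{proof}

\section{Smooth solutions for fixed surface tension}\label{app smooth}

\begin{prop}\label{prop smooth}
Let $\si>0$ and $K=3m+3\ge12$. Every state with $|\eta|_{5/2}<\delta_*$ and $\|U\|_{K,\si}<\infty$ is the initial value of a solution with $\|U\|_{K,\si}$ locally bounded in time. This solution can be continued as long as $\|U\|_{s_0,\si}$ stays bounded and $|\eta|_{5/2}$ stays away from $\delta_*$.
\end{prop}

For simply connected drops, the first assertion is contained in \cite[Theorem 2.1]{LX}. As there and in \cite{SZ2}, we iterate on curvature and vorticity. A finite-dimensional correction removes the topological assumption. In this appendix constants may depend on $\si$.

\subsection{Change of unknowns}

The Piola transforms $\hat v=J(\nab\Phi)^{-1}v$ and $\hat B=J(\nab\Phi)^{-1}B$ make the constraints linear. They identify the states with an open subset of the Hilbert space
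\[
\cX^r=\big\{(\eta,\hat v,\hat B)\in H^{r+1}\times H^r\times H^r:\ \dive\hat v=\dive\hat B=0,\ \hat B\cdot n_*|_{\p\Om_*}=0,\ \hat v\cdot n_*|_\Sigma=0\big\}.
\]
Smooth states are dense in $\cX^r$. By \eqref{pressure}, the system takes the form $\p_tU=\bF(U)$, where $\bF:\cX^r\to\cX^{r-3/2}$ is continuous.

Let $u^\pm=(\nab\Phi)^{-1}(Z^\pm-\p_t\Phi)\in H^r$, with $\p_t\Phi$ computed from $\bF(U)$. These fields are tangent to $\p\Om_*$, and $D^\pm=\p_t+u^\pm\cdot\nab$ on $\Om_*$. Write $D^\pm=D\pm\nab_\beta$. Define
\[
\cT(U)=(Y,X,\varpi^+,\varpi^-),\qquad Y=\cA^m\ka,\quad X=\cA^m\cL v,\quad\varpi^\pm=\curl\big((\nab\Phi)^TZ^\pm\big).
\]
For $K-2\le r\le K$, the map $\cT$ is smooth from $\cX^r$ to
\[
\cW^r=H^{r-K+2}(\Ga_*)\times H^{r-K+1/2}(\Ga_*)\times H^{r-1}_{\dive}(\Om_*)\times H^{r-1}_{\dive}(\Om_*),
\]
where the subscript denotes divergence-free fields. Indeed, $\cT$ is built from products, derivatives, and the inverse of $\dive(\BB\nab\,\cdot)$, which depends smoothly on $\eta$.

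Let $\p_tW+\cP(U)W=f$ denote the linear system
\begin{equation}\label{lin}
DY-X=G,\qquad DX-\nab_\beta^2Y+\si\cA Y=F,\qquad\p_t\varpi^\pm+\curl(\varpi^\pm\times u^\mp)=Q^\pm,
\end{equation}
and define $f(U):=d\cT(U)\bF(U)+\cP(U)\cT(U)$. This map is continuous from $\cX^{K-1/2}$ to $\cW^{K-2}$. For smooth states, Lemma \ref{lem red} with $k=K$ and the curl of \eqref{Els} identify its components as
\[
G=\tfrac12(G^++G^-),\qquad F=\tfrac12(F^++F^-)-a\NN Y-\tfrac12\nab_\beta(G^+-G^-),\qquad Q^\pm=\sum_j\nab Z_j^\pm\times\nab Z_j^\mp .
\]
Hence, first for smooth states and then by density on $\cX^K$,
\begin{equation}\label{fbound}
\|f(U)\|_{\cW^K}\le C(\si,\|U\|_{s_0,\si})\,(1+\|U\|_{K,\si}).
\end{equation}

\subsection{The linear problem}

\begin{lem}\label{lem lin}
Let $U(t)$ be any path that is bounded in $\cX^K$ and Lipschitz in $\cX^{K-3/2}$. For $W_0\in\cW^K$ and $f\in L^\infty\cW^K$, the system \eqref{lin} has a unique solution $W\in L^\infty\cW^K$ with $W(0)=W_0$, and
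\[
\|W(t)\|_{\cW^K}\le C_1e^{C_2t}\Big(\|W_0\|_{\cW^K}+\int_0^t\|f\|_{\cW^K}\Big).
\]
The constant $C_1$ does not depend on the Lipschitz constant of the path. For the components $(Y,X)$, the constants depend only on the bounds for $U$ in $\cX^{K-3}$ and for $\p_tU$ in $\cX^{K-9/2}$.
\end{lem}
\begin{proof}
The equations for $\varpi^\pm$ are transport equations along tangent $H^K$ fields, and they preserve the divergence constraint. For them the assertions are classical.

With $X^\pm=X\pm\nab_\beta Y$, the first two equations of \eqref{lin} become
\begin{equation}\label{lin3}
D^\mp X^\pm+\si\cA Y=F\pm\big([D,\nab_\beta]Y+\nab_\beta G\big),\qquad DY=\tfrac12(X^++X^-)+G .
\end{equation}
Conversely, \eqref{lin3} implies $D\big(\frac12(X^+-X^-)-\nab_\beta Y\big)=0$, so the two systems are equivalent. The energy
\[
e=\frac14\sum_\pm\langle\NN X^\pm,X^\pm\rangle+\frac\si2\langle\nab_\Ga\NN Y,\nab_\Ga\NN Y\rangle+\sum_\pm|X^\pm|_{-1}^2+|Y|_0^2
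\]
is equivalent to the squared norm of $(X^+,X^-,Y)$ in $H^{1/2}\times H^{1/2}\times H^2$. The formulas \eqref{G2} and \eqref{N3} hold for any motion of the surface, so $[D^\pm,\NN]$ and $[D^\pm,\cA]$ have orders $1$ and $3$. For regular solutions, the cancellation in the proof of Proposition \ref{prop energy} therefore gives
\[
\frac{de}{dt}\les e+e^{1/2}\big(|F|_{1/2}+|G|_2\big).
\]

The operator $\cA$ is elliptic, and it is symmetric and nonnegative for the form $\langle\NN\cdot,\cdot\rangle$. So $\cJ=(1+\eps\cA)^{-1}$ is symmetric for this form and commutes with $\cA$. For $r=\frac12$ and $r=2$, the maps $\cJ:H^r\to H^r$ and $\eps\cJ:H^r\to H^{r+3}$ are bounded uniformly in $\eps$.

To prove existence, replace $\cA Y$ by $\cA\cJ Y$ in the first equation of \eqref{lin3}, and $X^++X^-$ by $\cJ(X^++X^-)$ in the second. The result is a bounded perturbation of a transport system, and the cancellation persists. So it has solutions bounded uniformly in $\eps$, and we take a weak limit.

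For an arbitrary bounded solution, apply the energy inequality to $(\cJ X^\pm,\cJ Y)$. The commutators $[D^\pm,\cJ]=-\eps\cJ[D^\pm,\cA]\cJ$ are uniformly bounded on $H^{1/2}$ and on $H^2$. Letting $\eps\to0$ and using Gr\"onwall's inequality gives the estimate, and with it uniqueness.
\end{proof}

\subsection{Proof of Proposition \ref{prop smooth}}

\emph{Local coordinates.} Let $U_0\in\cX^K$ and $r\in\{K-\frac32,K\}$. Consider $d\cT(U_0):\cX^r\to\cW^r$. The terms in which $\cA^m$, $\cL$ or $\Phi$ is varied are bounded for $\dot\eta\in H^{r+1/2}$, and hence are compact. Modulo compact operators, $d\cT(U_0)$ is therefore the direct sum of
\[
\dot\eta\mapsto\cA^m\,d\ka(\eta_0)\dot\eta,\qquad\dot v\mapsto\big(-\cA^m\Delta_\Ga(\dot v\cdot n),\ \curl\dot v\big),\qquad\dot B\mapsto\curl\dot B,
\]
on the fixed domain $\Om_0$, whose free boundary is $H^{K+1}$. The operators $\NN$, $\Delta_\Ga$ and $d\ka$ are Fredholm of index zero. The div-curl system with prescribed normal trace is Fredholm, with kernel and cokernel independent of $r$, by Hodge theory; see \cite{CS} for Sobolev-class domains. So $d\cT(U_0)$ is Fredholm with the same index at both levels.

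At level $K-\frac32$, choose smooth elements $e_1,\dots,e_N$ spanning a complement of the range. Choose also an $L^2$-continuous linear map $\ell$ into $\R^{N'}$ that is bijective on the kernel. Put
\[
\cT_2(U,\xi)=\Big(\cT(U)+\sum_i\xi_ie_i,\ \ell U\Big),\qquad\xi\in\R^N .
\]
Then $d\cT_2(U_0,0)$ is an isomorphism at level $K-\frac32$. At level $K$ it is injective and has index zero, so it is an isomorphism there too. Thus $\cT_2$ is a local diffeomorphism near $(U_0,0)$ at both levels.

Extend $\cP$ by zero on the last component, and set
\[
f_2(U,\xi):=d\cT_2(U,\xi)(\bF(U),0)+\cP(U)\cT_2(U,\xi)=\Big(f(U)+\sum_i\xi_i\cP(U)e_i,\ \ell\bF(U)\Big).
\]
By \eqref{fbound}, $f_2$ is bounded at level $K$ near $(U_0,0)$.

\emph{The fixed point.} Let $W_0=\cT_2(U_0,0)$ and let $\rho>0$ be small. Let $\mathcal K$ be the set of paths $W$ on $[0,T]$ with $W(0)=W_0$ that stay within $\rho$ of $W_0$ at level $K$ and are $L$-Lipschitz at level $K-\frac32$. This set is convex, and it is compact for uniform convergence at level $K-\frac32$. Given $W\in\mathcal K$, put $(U,\xi)=\cT_2^{-1}W$ and solve
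\[
\p_t\tilde W+\cP(U)\tilde W=f_2(U,\xi),\qquad\tilde W(0)=W_0 .
\]
For a smooth $W_*$, Lemma \ref{lem lin} applied to $\tilde W-W_*$ gives, at level $K$,
\[
\|\tilde W(t)-W_0\|\le\big(1+C_1e^{C_2T}\big)\big(\|W_*-W_0\|+C(W_*)T\big).
\]
If the right side is at most $\rho$, the equation bounds $\p_t\tilde W$ at level $K-\frac32$ by a constant independent of $L$. We take this constant as $L$, then choose $W_*$ close to $W_0$, and then choose $T$ small. With these choices $W\mapsto\tilde W$ maps $\mathcal K$ into itself.

This map is continuous. If $W_n\to W$ in $\mathcal K$, then $U_n\to U$ uniformly in $\cX^{K-1/2}$ by interpolation. So every limit point of $\tilde W_n$ solves the limiting linear problem, whose solution is unique. Schauder's theorem now provides a fixed point. For it, the definition of $f_2$ gives
\[
d\cT_2(U,\xi)\,\p_t(U,\xi)=d\cT_2(U,\xi)(\bF(U),0)\qquad\text{for almost every }t .
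\]
Since $d\cT_2$ is invertible at level $K-\frac32$, we obtain $\p_tU=\bF(U)$.

\emph{Continuation.} Suppose that the solution is defined on $[0,T_1)$, $T_1<\infty$, with $\|U\|_{s_0,\si}$ bounded and $|\eta|_{5/2}$ away from $\delta_*$. Proposition \ref{prop energy}, with $k=K-3$ and $c_0=\si$, bounds $U$ in $\cX^{K-3}$. Hence $\p_tU$ is bounded in $\cX^{K-9/2}$.

Now $\cT(U)$ solves \eqref{lin} with source $f(U)$. We estimate $(Y,X)$ by Lemma \ref{lem lin}. We estimate $\varpi^\pm$ by the usual transport inequality, whose right side is $\|\nab u\|_{L^\infty}\|\varpi\|_{K-1}+\|u\|_K\|\varpi\|_{L^\infty}+\|Q\|_{K-1}$. With \eqref{fbound} this gives
\[
\|\cT(U(t))\|_{\cW^K}\les1+\int_0^t\|U\|_{K,\si}.
\]
Since $\si$ is fixed, $X^\pm-X=\pm\cA^m(B\cdot\nab_\Ga\ka)\in\cS_{K-1}$. Also $\omega^\pm=J^{-1}\nab\Phi\,\varpi^\pm$. So Proposition \ref{prop coer} and Lemma \ref{lem prod}(ii), with $k=K$ and the least admissible $\la$, give
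\[
\|U\|_{K,\si}\les1+\|\cT(U)\|_{\cW^K}.
\]
By Gr\"onwall's inequality, $U$ is bounded in $\cX^K$ up to $T_1$. Its limit at $T_1$ therefore belongs to $\cX^K$, and we restart the solution from it. \qed

\end{document}
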